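\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\bfk}{\mathbf{k}} \nc{\bw}{\mathbf{w}}
\nc{\NN}{\mathbb{N}} \nc{\PP}{\mathbb{P}} \nc{\QQ}{\mathbb{Q}} \nc{\ZZ}{\mathbb{Z}}
\nc{\calc}{\mathcal{C}} \nc{\calg}{\mathcal{G}} \nc{\calp}{\mathcal{P}}
\nc{\ot}{\otimes} \nc{\id}{\mathrm{id}} \nc{\ev}{\mathrm{ev}}
\nc{\qsym}{\mathrm{QSym}} \nc{\sym}{\mathrm{Sym}} \nc{\wcqsym}{\mathrm{WCQSym}}
\nc{\Int}{\mathrm{Int}} \nc{\bQ}{\overline{Q}} \nc{\bM}{\overline{M}}

\begin{document}
\title[Quasi-symmetric functions over an algebra]{Quasi-symmetric functions over an algebra, free Rota-Baxter algebras and Hopf algebras}
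\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach to every associative algebra $A$, over any commutative ring and for any weight, an algebra of quasi-symmetric functions in noncommuting variables, and prove that it is the free unitary Rota-Baxter algebra on $A$. The answer of Guo, Thibon and Yu to a question of Rota is thus extended to all free unitary Rota-Baxter algebras, commutative or not. The algebra obtained is the free product of $A$ and a connected Hopf algebra, so it is a Hopf algebra whenever $A$ is. Over $\QQ$, we also realize the free noncommutative unitary Rota-Baxter algebra of weight $1$ on a set by ordinary power series. Finally, we factor the free commutative Rota-Baxter algebra on a set, over any ring, into algebras of symmetric functions. In particular, the ring of weak composition quasi-symmetric functions over $\ZZ$ is a polynomial ring over the ring of integer-valued polynomials.
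\end{abstract}

\subjclass[2020]{05E05, 17B38, 16T30}
\keywords{Quasi-symmetric functions, weak compositions, Rota-Baxter algebras, Hopf algebras, planar trees}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with Rota's proposal~\cite{Ro2} that Rota-Baxter algebras should be understood as generalized symmetric functions. Guo, Thibon and Yu~\cite{GTY} carried it out for the free commutative unitary Rota-Baxter algebra of weight $1$ on one generator. Our aim is to do so for every free unitary Rota-Baxter algebra, with no condition on the base ring, the weight or the generating algebra, and without commutativity.

A {\bf Rota-Baxter algebra of weight $\lambda$} is an algebra with a linear operator $P$ such that
\begin{equation}\label{eq:rb}
P(f)P(g)=P(f\star g),\quad\text{where } f\star g:=fP(g)+P(f)g+\lambda fg.
\end{equation}
The identity comes from Baxter's work in probability~\cite{Ba}. Rota~\cite{Ro1} found free commutative Rota-Baxter algebras inside algebras of sequences, with $P$ the operator of partial sums, and so explained Spitzer's identity by symmetric functions. Guo and Keigher constructed the free commutative objects in general~\cite{GK1} and extended Rota's model to them under a condition on the weight~\cite{GK2}. Noncommutative free objects were later described by bracketed words and trees~\cite{AM,EG1,EG2}.

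Iterated partial sums lead to Gessel's algebra $\qsym$ of quasi-symmetric functions~\cite{Ge}. An enlargement of $\qsym$ accounts for the free commutative nonunitary Rota-Baxter algebra on one generator~\cite{YGZ}. In the unitary case one meets the divergent sum $P(1)=\sum_i x_i^0$. In~\cite{GTY} the exponent $0$ is replaced by an idempotent exponent $\varepsilon$. This produces the Hopf algebra $\wcqsym$ of weak composition quasi-symmetric functions, which retracts onto $\qsym$ and whose scalar extension is the free commutative unitary Rota-Baxter algebra on one generator. Guo, Yu and Zhang~\cite{GYZ} then obtained ordinary power series by renormalization, and Gao, Guo and Peng~\cite{GGP} treated finitely many generators. These three papers deal with commutative algebras over a ring containing $\QQ$. In the noncommutative case, Ebrahimi-Fard, Gracia-Bond\'ia and Patras~\cite{EGP} showed that Rota's sequences, taken in noncommuting variables, give the free nonunitary algebra on one generator over a field of characteristic zero; see also~\cite{EMP}.

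The two extensions cannot simply be combined. In an algebra of sequences, $P(1)=(0,1,2,\ldots)$ is central, and so is $\sum_i x_i^\varepsilon$ if the $x_i^\varepsilon$ are central idempotents. But $xP(1)\neq P(1)x$ in the free unitary Rota-Baxter algebra. On the other hand, Eq.~\eqref{eq:rb} fails if no commutation is imposed on the $x_i^\varepsilon$. Our solution is to let $x_i^\varepsilon$ commute with the variables of index at most $i$, and not with the later ones. This is analogous to the way in which an increment commutes with the past in quantum stochastic calculus~\cite{HP}. A monomial then has a planar tree as its shape, and we call a series quasi-symmetric if its coefficients depend only on the shape. A second difficulty is that the generating algebra need not have a basis, nor contain the base ring as a direct summand. It is removed by applying the Dold-Kan decomposition to the bar construction.

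The paper is organized as follows. In Section~\ref{sec:qsym} we define the quasi-symmetric functions over an algebra $A$. Section~\ref{sec:free} contains the main result, Theorem~\ref{thm:main}: \emph{for every base ring, every weight and every $A$, the extended quasi-symmetric functions over $A$ form the free unitary Rota-Baxter algebra on $A$.} Its commutative version is essentially a restatement of~\cite{GK1}; the new content is the noncommutative version. We deduce a realization by ordinary noncommutative power series when $A$ is a free algebra over a ring containing $\QQ$ and the weight is $1$ (Theorem~\ref{thm:ordinary}). Remarks~\ref{rk:variety} and~\ref{rk:char} show that the first theorem fails for general varieties of algebras, and the second in positive characteristic. In Section~\ref{sec:hopf} we extend the Hopf algebra structure and the retraction of~\cite{GTY} to the general setting (Theorems~\ref{thm:hopf} and~\ref{thm:retract}). In Section~\ref{sec:sym} we return to the commutative case and express the free Rota-Baxter algebra on a set, for any ring and weight, through symmetric functions themselves (Theorem~\ref{thm:sym}). Over $\ZZ$, such structure theorems were known for $\qsym$~\cite{Ha1,Ha2} and, more generally, for the part spanned by the tensors with no factor equal to $1$~\cite{GX}.

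\smallskip
\noindent
{\bf Convention.} Throughout, $\bfk$ is a commutative unitary ring and $\lambda\in\bfk$ is the weight. Algebras are associative unitary $\bfk$-algebras and $\ot=\ot_\bfk$. We work in two settings. In the {\bf associative setting} all algebras are allowed and $\amalg$ is the free product. In the {\bf commutative setting} all algebras are commutative and $\amalg$ is the tensor product. A statement holds in both unless we say otherwise. We write $\NN=\{0,1,\ldots\}$ and $\PP=\{1,2,\ldots\}$. The notation $J\models r$ means that $J$ is a composition of $r$, and $\ell(J)$ is its length.

\section{Quasi-symmetric functions over an algebra}\label{sec:qsym}

Fix an algebra $A$. In this section we construct an algebra of power series over $A$, describe its monomials and define its quasi-symmetric elements.

\subsection{A normal form for free products}
Let $R$ be an algebra with a homomorphism $A\to R$. For $w=a_0\ot\cdots\ot a_r\in A^{\ot(r+1)}$ and $u_1,\ldots,u_r\in R$, put
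\[
w\langle u_1,\ldots,u_r\rangle:=a_0u_1a_1\cdots u_ra_r,
\]
and extend linearly in $w$. For $J=(j_1,\ldots,j_s)\models r$, let $\iota_J:A^{\ot(s+1)}\to A^{\ot(r+1)}$ insert $j_p-1$ factors $1$ between $a_{p-1}$ and $a_p$ for each $p$. Let $\mu_J$ multiply the entries of $u=(u_1,\ldots,u_r)$ in consecutive blocks of sizes $j_1,\ldots,j_s$. Then
\begin{equation}\label{eq:iota}
(\iota_Jw)\langle u\rangle=w\langle\mu_Ju\rangle .
\end{equation}

\begin{lemma}\label{lem:dk}
There are submodules $W_s\subseteq A^{\ot(s+1)}$, $s\geq1$, such that the maps $\iota_J$ induce an isomorphism
$\bigoplus_{J\models r}W_{\ell(J)}\to A^{\ot(r+1)}$ for each $r\geq1$.
\end{lemma}
\begin{proof}
The modules $K_n=A^{\ot(n+2)}$ form a simplicial module, the bar construction. Its faces multiply adjacent factors and its degeneracies insert $1$ between adjacent factors. By the Dold-Kan theorem~\cite[Section~8.4]{We}, any simplicial module has submodules $N_p\subseteq K_p$ such that the maps $\eta^*$ induce an isomorphism $\bigoplus_\eta N_p\to K_n$. Here $\eta$ runs over the monotone surjections $\{0,\ldots,n\}\to\{0,\ldots,p\}$, for all $p$. In our case $\eta^*=\iota_J$, where $J$ lists the sizes of the fibers of $\eta$. So we can take $W_s=N_{s-1}$.
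\end{proof}

In the associative setting we fix such a family and put $W_0=A$. If $A=\bfk1\oplus A'$ as a module, one choice is $W_s=A\ot A'^{\ot(s-1)}\ot A$. In the commutative setting we put instead $W_0=A$, $W_1=A\ot1$ and $W_s=0$ for $s\geq2$.

\begin{lemma}\label{lem:fp}
Let $R=\bfk\oplus I$ be an augmented algebra with augmentation ideal $I$. Then
\[
\bigoplus_{r\geq0}W_r\ot I^{\ot r}\to A\amalg R,\qquad w\ot u\mapsto w\langle u\rangle,
\]
is a linear isomorphism.
\end{lemma}
\begin{proof}
The commutative case is clear. In the associative case, $T=\bigoplus_r A^{\ot(r+1)}\ot I^{\ot r}$ is the free product of $A$ and the tensor algebra of $I$. So $A\amalg R=T/K$, where $K$ is spanned by the elements $\iota_Jw\ot u-w\ot\mu_Ju$. Let $T'=\bigoplus_rW_r\ot I^{\ot r}$, a direct summand of $T$. By Lemma~\ref{lem:dk} there is a projection $\pi:T\to T'$ with
\[
\pi(\iota_Jw\ot u)=w\ot\mu_Ju\quad\text{for } w\in W_{\ell(J)}.
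\]
Clearly $z-\pi(z)\in K$ for all $z\in T$. If $J'\models\ell(J)$, then $\iota_J\iota_{J'}=\iota_{J''}$ and $\mu_{J'}\mu_J=\mu_{J''}$ for one and the same composition $J''$. Writing any $w\in A^{\ot(\ell(J)+1)}$ as $\sum\iota_{J'}w_{J'}$ with $w_{J'}\in W_{\ell(J')}$, we conclude that $\pi(K)=0$. Hence $T=T'\oplus K$.
\end{proof}

\subsection{Formal power series over an algebra}
Define algebras $C_n$ and $G_n$ by
\[
C_0:=\bfk,\qquad G_n:=A\amalg C_n,\qquad C_{n+1}:=C_n\oplus G_ne_{n+1}.
\]
Here $G_ne_{n+1}$ is a copy of the $C_n$-bimodule $G_n$, and the product of $C_{n+1}$ is
\begin{equation}\label{eq:prod}
(c+ge_{n+1})(c'+g'e_{n+1}):=cc'+(cg'+gc'+\lambda gg')e_{n+1}.
\end{equation}
In other words, step $n+1$ adjoins a new copy of $A$ freely, together with a central symbol satisfying $e_{n+1}^2=\lambda e_{n+1}$. This symbol is no longer central after the next step. The algebra $C_n$ is augmented, with augmentation ideal $C_n^+=\bigoplus_{i=1}^nG_{i-1}e_i$.

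The projections $C_{n+1}\to C_n$ are algebra homomorphisms and induce homomorphisms $G_{n+1}\to G_n$. The inverse limits
\[
\calc:=\varprojlim C_n,\qquad \calg:=\varprojlim G_n
\]
are the algebras of {\bf power series} and of {\bf extended power series} over $A$. There are natural homomorphisms $A\to\calg$ and $j:\calc\to\calg$. For $f=(f_n)_{n\geq0}\in\calg$, define
\[
S(f):=\sum_{i\geq1}f_{i-1}e_i\in\calc,\qquad P(f):=jS(f)\in\calg.
\]
Note that $S$ is injective.

\begin{lemma}\label{lem:rb}
We have $S(f)S(g)=S(f\star g)$ for all $f,g\in\calg$. Hence $(\calg,P)$ is a Rota-Baxter algebra of weight $\lambda$.
\end{lemma}
\begin{proof}
The component $S(f)_n\in C_n$ has image $P(f)_n$ in $G_n$, and $S(f)_{n+1}=S(f)_n+f_ne_{n+1}$. By Eq.~\eqref{eq:prod},
\[
S(f)_{n+1}S(g)_{n+1}=S(f)_nS(g)_n+(f\star g)_ne_{n+1}.
\]
Since $S(f)_0=0$, the claim follows by induction on $n$.
\end{proof}

\subsection{Monomial quasi-symmetric functions}
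Write $\tau=[\tau_1,\ldots,\tau_r]$, $r\geq0$, for the planar rooted tree whose root carries the subtrees $\tau_1,\ldots,\tau_r$. Put
\[
W_\tau:=W_r\ot W_{\tau_1}\ot\cdots\ot W_{\tau_r},\qquad W:=\bigoplus_\tau W_\tau .
\]
We denote a pure tensor in $W_\tau$ by $\bw=w[\bw_1,\ldots,\bw_r]$. These decorated trees take the place of weak compositions.

A {\bf labeling} of $\tau$ is a map $\nu$ from its vertices to $\PP\cup\{\infty\}$ which strictly decreases away from the root. It is {\bf finite} or {\bf extended} according as the label $i$ of the root is finite or not. With $\nu_p$ the restriction of $\nu$ to $\tau_p$, define the {\bf monomial of shape $\tau$}
\[
x_\nu^{\bw}:=w\langle x_{\nu_1}^{\bw_1},\ldots,x_{\nu_r}^{\bw_r}\rangle\, e_i\in G_{i-1}e_i,
\]
and extend linearly in $\bw$. If $i=\infty$, we omit $e_i$ and obtain an element of $G_n$ for all large $n$.

\begin{lemma}\label{lem:mono}
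The maps $\bw\mapsto x_\nu^\bw$ induce isomorphisms
\[
\bigoplus_{(\tau,\nu),\ \nu\text{ finite}}W_\tau\cong C_n^+,\qquad
\bigoplus_{(\tau,\nu),\ \nu\text{ extended}}W_\tau\cong G_n,
\]
where in both sums the finite labels are at most $n$.
\end{lemma}
\begin{proof}
The first assertion is trivial for $n=0$. For any $n$ it implies the second, by Lemma~\ref{lem:fp}. The two assertions for $n$ give the first one for $n+1$, because $C_{n+1}^+=C_n^+\oplus G_ne_{n+1}$.
\end{proof}

The maps of the inverse systems delete the summands in which the label $n+1$ occurs. So an element of $\calg$ has a unique expansion $\sum x_\nu^{\bw(\tau,\nu)}$ over the extended labelings, with {\bf coefficients} $\bw(\tau,\nu)\in W_\tau$. An element of $\calc$ is a constant plus such a sum over the finite labelings.

\begin{defn}
An element of $\calc$ or $\calg$ is {\bf quasi-symmetric} if its coefficient $\bw(\tau,\nu)$ is independent of $\nu$ and is zero for all but finitely many $\tau$. The modules of these elements are denoted by $Q=Q_\lambda(A)\subseteq\calc$ and $\bQ=\bQ_\lambda(A)\subseteq\calg$.
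\end{defn}

For $\bw\in W_\tau$, define the {\bf monomial quasi-symmetric functions}
\[
M_\bw:=\sum_{\nu\text{ finite}}x_\nu^\bw,\qquad \bM_\bw:=\sum_{\nu\text{ extended}}x_\nu^\bw .
\]
Every tree has labelings of both kinds. So Lemma~\ref{lem:mono} shows that
\begin{equation}\label{eq:iso}
\bM:W\to\bQ\quad\text{and}\quad \id\oplus M:\bfk\oplus W\to Q
\end{equation}
are linear isomorphisms. The definitions also give
\begin{equation}\label{eq:rec}
M_\bw=S(\bM_\bw),\qquad \bM_{w[\bw_1,\ldots,\bw_r]}=w\langle P(\bM_{\bw_1}),\ldots,P(\bM_{\bw_r})\rangle .
\end{equation}

\begin{exam}\label{ex:x}
Let $A=\bfk[x]$ and $\lambda=1$, and write $x_i^\varepsilon=1e_i$ and $x_i^m=x^me_i$ for $m\geq1$. In the commutative setting only chains contribute. Read from the leaf to the root, a chain decorated by powers of $x$ is a weak composition. Thus $Q=\wcqsym$, and $\bQ$ is its scalar extension from~\cite{GTY}, up to reversing the order of the variables. In the associative setting, the functions
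\[
S(xP(1))=\sum_{i>k}x_ix_k^\varepsilon\quad\text{and}\quad S(P(1)x)=\sum_{i>k}x_k^\varepsilon x_i
\]
are distinct. Another example is $S(P(x)xP(x))=\sum_{i>k,\,i>l}x_kx_ix_l$. Since $k$ and $l$ are not compared, it is a sum of three monomial word quasi-symmetric functions, as in~\cite{NT}.
\end{exam}

\section{The connection with free Rota-Baxter algebras}\label{sec:free}

The {\bf free Rota-Baxter algebra on $A$} is the Rota-Baxter algebra $F$ with an algebra homomorphism $A\to F$ through which every algebra homomorphism from $A$ to a Rota-Baxter algebra factors, by a unique Rota-Baxter homomorphism. It exists by generators and relations. It is the union of the submodules $F_n$ spanned by the expressions formed from elements of $A$ by products and at most $n$ applications of $P$.

\subsection{The realization theorem}

\begin{theorem}\label{thm:main}
Let $\bfk$, $\lambda$ and $A$ be arbitrary. Then $\bQ$ is a Rota-Baxter subalgebra of $\calg$, and it is the free unitary Rota-Baxter algebra of weight $\lambda$ on $A$. Moreover, $Q$ is a subalgebra of $\calc$, and the natural map $A\amalg Q\to\bQ$ is an isomorphism.
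\end{theorem}
\begin{proof}
Define a linear map $\ev:W\to F$ recursively by
\[
\ev(w[\bw_1,\ldots,\bw_r]):=w\langle P\,\ev(\bw_1),\ldots,P\,\ev(\bw_r)\rangle .
\]
We show by induction on $n$ that its image contains $F_n$. For $n=0$ this follows from $W_0=A$. For $n\geq1$, the module $F_n$ is spanned by $F_0$ and the elements
\[
f=w\langle P(f_1),\ldots,P(f_r)\rangle,\qquad r\geq1,\quad f_p\in F_{n_p},\quad \sum_p(n_p+1)\leq n .
\]
In the associative setting, Lemma~\ref{lem:dk} allows us to assume that $w=\iota_Jw'$ with $w'\in W_s$ and $s=\ell(J)$. By Eqs.~\eqref{eq:rb} and~\eqref{eq:iota},
\[
f=w'\langle P(g_1),\ldots,P(g_s)\rangle,
\]
where $g_q$ is the $\star$-product of the $f_p$ in the $q$-th block of $J$. In the commutative setting, collecting the factors from $A$ gives the same formula with $s=1$. Since $F_a\star F_b\subseteq F_{a+b+1}$, each $g_q$ lies in $F_{n-1}$, so $g_q=\ev(\bw_q)$ for some $\bw_q\in W$. Then $f=\ev(w'[\bw_1,\ldots,\bw_s])$. Thus $\ev$ is surjective.

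By Lemma~\ref{lem:rb}, the map $A\to\calg$ extends to a Rota-Baxter homomorphism $\Phi:F\to\calg$. By Eq.~\eqref{eq:rec} we have $\Phi\circ\ev=\bM$. As $\ev$ is surjective and $\bM$ is injective with image $\bQ$, the map $\Phi$ is an isomorphism onto $\bQ$.

By Eqs.~\eqref{eq:iso} and~\eqref{eq:rec}, $Q=\bfk\oplus S(\bQ)$, which is a subalgebra by Lemma~\ref{lem:rb}. Finally, Lemma~\ref{lem:fp} and Eq.~\eqref{eq:iso} identify $A\amalg Q$ with $\bigoplus_rW_r\ot W^{\ot r}=W$. Under this identification the map $A\amalg Q\to\bQ$ is $\bM$, so it is bijective.
\end{proof}

In particular, $Q$ and $\bQ$ do not depend on the choice of the $W_s$. We also obtain the normal form $F\cong\bigoplus_\tau W_\tau$, with no hypothesis on the module $A$. For a free algebra $A$ this is the basis of Rota-Baxter words of~\cite{EG1}. By Example~\ref{ex:x}, the case $A=\bfk[x]$, $\lambda=1$ of the commutative setting is~\cite[Theorem~4.4]{GTY}. From now on we identify $F$ with $\bQ$.

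\begin{remark}\label{rk:variety}
The algebra $\calg$ can be formed in any variety of algebras, with $\amalg$ the coproduct of the variety, but it need not contain the free object. Take $\lambda=1$ and the variety defined by $[a,b][c,d]=0$. Each component of $P([a,b])$ is a sum of commutators, so $\calg$ satisfies $P([a,b])[c,d]=0$. The upper triangular $2\times2$ matrices belong to the variety. The negative of the projection onto the subalgebra $\bfk(E_{11}-E_{12})$ along the diagonal matrices is a Rota-Baxter operator of weight $1$ on them. For this operator, $P([E_{11},E_{12}])[E_{11},E_{12}]=E_{12}\neq0$.
\end{remark}

\subsection{Realization by ordinary power series}
In this subsection we work in the associative setting, with $\QQ\subseteq\bfk$, $\lambda=1$ and $A=\bfk\langle Y\rangle$ for a set $Y$. We show that the symbols $e_i$ can be traded for a single variable $t$. In the commutative case such a variable appears in~\cite{GYZ}, through renormalization.

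Let $\calp$ be the algebra of power series of bounded degree in the noncommuting variables $t$ and $y_i$, where $y\in Y$ and $i\in\NN$. We have $\calp=\bfk[t]\oplus\calp_+$, where $\calp_+$ consists of the series all of whose words contain some $y_i$. Let $\sigma$ be the endomorphism of $\calp$ given by the substitution $t\mapsto t-1$, $y_i\mapsto y_{i+1}$. Define a linear operator $\Sigma$ by
\[
\Sigma\binom tm:=\binom t{m+1},\qquad \Sigma f:=\sum_{i\geq1}\sigma^if\quad\text{for } f\in\calp_+ .
\]

Let $u=y^1_{i_1}\cdots y^r_{i_r}$ be a nonempty word without $t$. The {\bf coefficient of $u$} in a series is the polynomial $\sum c_{m_0,\ldots,m_r}t_0^{m_0}\cdots t_r^{m_r}$ in commuting variables, where $c_{m_0,\ldots,m_r}$ is the coefficient of $t^{m_0}y^1_{i_1}t^{m_1}\cdots y^r_{i_r}t^{m_r}$. As in~\cite{NT}, we cut $u$ at its letters of smallest index and repeat the process on the pieces, an empty piece giving a leaf. The result is a planar tree $\theta$ with $r+1$ leaves, in which each internal vertex has at least two children and the $r$ angles between adjacent children are decorated by $Y$. The indices give a labeling $\nu$ of the internal vertices by $\NN$, which here strictly increases away from the root. This is a bijection between the words $u$ and the pairs $(\theta,\nu)$, and we write $u=u(\theta,\nu)$.

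\begin{theorem}\label{thm:ordinary}
The pair $(\calp,\Sigma)$ is a Rota-Baxter algebra of weight $1$. The Rota-Baxter subalgebra generated by the $y_0$, $y\in Y$, is the free unitary Rota-Baxter algebra on $Y$. It consists of the series with the following two properties.
\begin{enumerate}
\item Only finitely many decorated trees $\theta$ occur.
\item For each $\theta$, the coefficient of $u(\theta,\nu)$ is a polynomial in the $t_k$ and the labels $\nu(v)$ on each of the two sets $\{\nu(\mathrm{root})=0\}$ and $\{\nu(\mathrm{root})>0\}$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $\Sigma f=\sigma(f+\Sigma f)$ for all $f$. The image of $\Sigma$ lies in the ideal $t\bfk[t]\oplus\calp_+$. On this ideal $1-\sigma$ is injective: on $t\bfk[t]$ because $\QQ\subseteq\bfk$, and on $\calp_+$ because $\sigma$ raises indices. For $h=(\Sigma f)(\Sigma g)$ we get $h=\sigma(f\star g+h)$, that is, $(1-\sigma)h=(1-\sigma)\Sigma(f\star g)$. Hence $h=\Sigma(f\star g)$. So $y\mapsto y_0$ defines a Rota-Baxter homomorphism $\Psi:F\to\calp$.

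Take $W_s=A\ot A'^{\ot(s-1)}\ot A$ with $A'$ spanned by the nonempty words. By Theorem~\ref{thm:main}, $F$ is spanned by the expressions in which no two factors $P(\cdot)$ are adjacent. Such an expression is either $P^m(1)$ or $P^m(f_0y^1f_1\cdots y^sf_s)$, where $m\geq0$, $s\geq1$ and each $f_p$ is $1$ or an expression of the same kind beginning with $P$. So the expressions other than $P^m(1)$ can be written $Z_{\theta,\mathbf m}$. Here $\theta$ is a decorated tree as above, and $\mathbf m=(m_v)$ gives the power of $P$ applied at each vertex $v$. We have $m_v\geq0$ at the root and the leaves, and $m_v\geq1$ elsewhere. This encoding by weighted trees is the unitary analog of the one in~\cite{AM}.

Let $b_m(d)$ be the number of compositions of $d$ with $m$ parts, so that $\Sigma^mf=\sum_{d\geq0}b_m(d)\sigma^df$ for $f\in\calp_+$. Also $\sigma^d\Sigma^m(1)=\binom{t-d}m$. By induction on $\theta$, the series $\Psi(Z_{\theta,\mathbf m})$ involves only the words $u(\theta,\nu)$, with coefficients
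\begin{equation}\label{eq:coef}
\prod_{v\text{ internal}}b_{m_v}(d_v)\ \prod_{k=0}^r\binom{t_k-\nu_k}{m_{z_k}} .
\end{equation}
Here $z_0,\ldots,z_r$ are the leaves and $\nu_k$ is the label of the parent of $z_k$. Further, $d_v$ is $\nu(v)$ minus the label of the parent of $v$, and $d_{\mathrm{root}}=\nu(\mathrm{root})$.

The elements $\Psi(P^m(1))=\binom tm$ form a basis of $\bfk[t]$, and different trees involve different words. So for the injectivity of $\Psi$ it suffices to exclude a nontrivial relation among the $\Psi(Z_{\theta,\mathbf m})$ with $\theta$ fixed. Among the $\mathbf m$ occurring in such a relation, choose one whose restriction to the internal vertices is minimal for the componentwise order. Let $\nu$ be the labeling with $d_v=m_v$ for all internal $v$. Since $b_m(d)=0$ for $d<m$ and $b_m(m)=1$, the coefficient of $u(\theta,\nu)$ gives a nontrivial relation among the products $\prod_k\binom{t_k-\nu_k}{n_k}$, $n_k\in\NN$. This is impossible.

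Finally, $b_m(0)=\delta_{m,0}$. For $d\geq1$ we have $b_0(d)=0$, and the $b_m(d)=\binom{d-1}{m-1}$, $m\geq1$, form a basis of $\bfk[d]$. The $d_v$ and $t_k-\nu_k$ are obtained from the $\nu(v)$ and $t_k$ by an invertible linear substitution. So the functions in Eq.~\eqref{eq:coef} span exactly the functions described in (2).
\end{proof}

For instance, $P(P(1)y)$, $P(yP(1))$ and $P^2(y)$ are realized by
\[
\sum_{i\geq1}(t-i)y_i,\qquad \sum_{i\geq1}y_i(t-i),\qquad \sum_{i\geq1}(i-1)y_i .
\]

\begin{remark}\label{rk:char}
No such realization exists over a field of characteristic $p$. Indeed, Eq.~\eqref{eq:rb} gives $P(1)P^n(1)=(n+1)P^{n+1}(1)+nP^n(1)$, so that $\prod_{i=0}^{p-1}(P(1)-i)=p!\,P^p(1)=0$. Thus $F$ has zero divisors, while an algebra of ordinary power series over a field has none.
\end{remark}

\section{Hopf algebra structures}\label{sec:hopf}

We return to arbitrary $\bfk$, $\lambda$ and $A$. Write $\epsilon:Q\to\bfk$ for the constant term.

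\subsection{The coproduct}
The coproduct of $Q$ is defined by a cocycle condition of the kind introduced in~\cite{CK}. It needs no coalgebra structure on $A$.

\begin{theorem}\label{thm:hopf}
There are algebra homomorphisms $\Delta:Q\to Q\ot Q$ and $\delta:\bQ\to Q\ot\bQ$ such that
\begin{equation}\label{eq:cocycle}
\delta(a)=1\ot a,\qquad \delta j=(\id\ot j)\Delta,\qquad \Delta(Sf)=Sf\ot1+(\id\ot S)\delta(f)
\end{equation}
for $a\in A$ and $f\in\bQ$. With $\Delta$ and $\epsilon$, the algebra $Q$ is a connected filtered Hopf algebra. If $A$ is a Hopf algebra, then so is the free Rota-Baxter algebra $\bQ=A\amalg Q$.
\end{theorem}
\begin{proof}
On the product algebra $R=\bQ\times(Q\ot\bQ)$, define
\[
S'(f,z):=Sf\ot1+(\id\ot S)z\in Q\ot Q,\qquad P'(f,z):=\big(Pf,(\id\ot j)S'(f,z)\big).
\]
Form $\star$ with $P'$ on $R$ and with $\id\ot P$ on $Q\ot\bQ$. Then
\[
(f,z)\star(g,z')=\big(f\star g,\ z\star z'+(Sf\ot1)z'+z(Sg\ot1)\big),
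\]
and Lemma~\ref{lem:rb} gives $S'(\xi)S'(\xi')=S'(\xi\star\xi')$ for $\xi,\xi'\in R$. Hence $(R,P')$ is a Rota-Baxter algebra. By Theorem~\ref{thm:main}, the map $a\mapsto(a,1\ot a)$ extends to a Rota-Baxter homomorphism $\bQ\to R$, necessarily of the form $f\mapsto(f,\delta f)$. Put $\Delta(1)=1\ot1$ and $\Delta(Sf)=S'(f,\delta f)$. Then $\Delta$ is multiplicative and Eq.~\eqref{eq:cocycle} holds.

The map $(\epsilon\ot\id)\delta$ is a Rota-Baxter endomorphism of $\bQ$ fixing $A$, so it is the identity. Both counit axioms now follow from Eq.~\eqref{eq:cocycle}. The same equation gives
\begin{align*}
(\Delta\ot\id)\Delta(Sf)&=\Delta(Sf)\ot1+(\id\ot\id\ot S)(\Delta\ot\id)\delta(f),\\
(\id\ot\Delta)\Delta(Sf)&=\Delta(Sf)\ot1+(\id\ot\id\ot S)(\id\ot\delta)\delta(f).
\end{align*}
The equalizer of $(\Delta\ot\id)\delta$ and $(\id\ot\delta)\delta$ is a subalgebra containing $A$. Applying $\id\ot\id\ot j$ to the two identities shows that it is stable under $P$. So it is all of $\bQ$, and $\Delta$ is coassociative.

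Put $Q_0=\bfk$ and $Q_n=\bfk+S(F_{n-1})$, so that $Q_aQ_b\subseteq Q_{a+b}$. By induction, $\delta(F_n)\subseteq\sum_{a+b=n}Q_a\ot F_b$, whence $\Delta(Q_n)\subseteq\sum_{a+b=n}Q_a\ot Q_b$. Therefore the convolution series $\sum_{m\geq0}(\epsilon-\id)^{*m}$ is finite on each $Q_n$, and it is the antipode.

If $A$ is a Hopf algebra, the coproducts and counits of $A$ and $Q$ extend to homomorphisms on $A\amalg Q$, and the antipodes to an antihomomorphism. The Hopf algebra axioms hold because they hold on generators.
\end{proof}

In the commutative case of Example~\ref{ex:x}, $\Delta$ is deconcatenation, and we recover the Hopf algebras of~\cite{GTY}, up to the reversal mentioned there. A different coproduct, for which $P$ is a cocycle on all of $F$, is studied in~\cite{ZGG} for free algebras $A$. In~\cite{GXZ} it is extended to bialgebras $A$, and an antipode is obtained when $A$ is connected filtered.

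\subsection{A Hopf retraction}
Suppose that $A=\bfk\oplus\mathfrak a$ is augmented. The augmentation induces an algebra homomorphism $\rho:A\amalg Q\to Q$ with $\rho j=\id$. So we may regard $Q$ as a subalgebra of $\bQ$, with $S=P$ and $\Delta=\delta|_Q$. Let $V$ be the smallest submodule of $\bQ$ which contains $\mathfrak a$ and is closed under the three operations $fg$, $fP(g)$ and $P(f)g$. Put $Q^0:=\bfk\oplus P(V)$. Let $N$ be the smallest $P$-stable ideal of $\bQ$ containing $P(1)$.

\begin{theorem}\label{thm:retract}
The module $Q^0$ is a Hopf subalgebra of $Q$. There is a Hopf algebra homomorphism $\varphi:Q\to Q^0$ which is the identity on $Q^0$ and has kernel $Q\cap N$.
\end{theorem}
\begin{proof}
By Eq.~\eqref{eq:rb}, $P(V)$ is closed under products. Since $V\subseteq\ker\rho$, the sum $E=\bfk\oplus P(V)\oplus V$ is direct. It is a subalgebra containing $A$. Define $P_0:E\to E$ by
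\[
P_0(1)=0,\qquad P_0=-\lambda\,\id\ \text{ on } P(V),\qquad P_0=P\ \text{ on } V .
\]
We check Eq.~\eqref{eq:rb} for $P_0$. If $f=1$ or $g=1$, it amounts to $P_0^2=-\lambda P_0$, which is clear (compare~\cite[Section~2]{GXZ}). If $f,g\in V$, it is the identity for $P$. If $f,g\in P(V)$, both sides equal $\lambda^2fg$. If $f\in V$ and $g\in P(V)$, both sides equal $-\lambda P(f)g$, and the remaining case is symmetric.

By Theorem~\ref{thm:main}, there is a Rota-Baxter homomorphism $\varphi:\bQ\to(E,P_0)$ fixing $A$. By induction on the construction of $V$, it fixes $V$, and hence $E$, pointwise. Moreover, $\varphi(P(\bQ))\subseteq P(V)$, so $\varphi(Q)=Q^0$ and $\epsilon\varphi=\epsilon$ on $Q$. Also $\varphi(N)=0$. Taking $f=1$ in Eq.~\eqref{eq:rb} gives $P^2\equiv-\lambda P$ modulo $N$, so $P_0\equiv P$ modulo $N$ on $E$. The uniqueness in the universal property then gives $\varphi\equiv\id$ modulo $N$. Thus $\ker\varphi=N$ and $\bQ=E\oplus N$.

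Another induction on the construction of $V$, using Eq.~\eqref{eq:cocycle}, gives $\delta(V)\subseteq Q^0\ot V$ and $\Delta(Q^0)\subseteq Q^0\ot Q^0$. So $Q^0$ is a subbialgebra, and the series for the antipode preserves it. It remains to show that $(\varphi\ot\varphi)\delta=\delta\varphi$. This holds on $E$ by the inclusions just proved. The elements of $N$ killed by $(\varphi\ot\varphi)\delta$ form an ideal containing $P(1)$. This ideal is $P$-stable, because
\[
(\varphi\ot\varphi)\delta(Pf)=P_0\varphi(f)\ot1+(\id\ot P_0)(\varphi\ot\varphi)\delta(f).
\]
So it equals $N$, and the identity holds on $N$ as well.
\end{proof}

In the commutative case of Example~\ref{ex:x} we have $Q^0=\qsym$, and $\varphi$ is the map of~\cite[Theorem~3.8]{GTY}. In the associative case, $Q^0$ is the algebra of planar trees of Loday and Ronco~\cite{LR}, in the realization of~\cite{NT}.

\section{Free commutative Rota-Baxter algebras and symmetric functions}\label{sec:sym}

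In this section we work in the commutative setting with $A=\bfk[Y]$, where $Y$ is any set and $\bfk$ and $\lambda$ are arbitrary. We adapt Hazewinkel's plethystic generators of $\qsym$~\cite{Ha2}, using monomial symmetric functions in place of the elementary ones.

Let $B$ be the set of monomials in $Y$, including $1$. Write $a^{(i)}$ for the copy of $a\in B$ adjoined at step $i$. Then $Q$ has the basis
\[
M_\alpha=\sum_{K}x_K^\alpha e_K,\qquad x_K^\alpha:=a_1^{(i_1)}\cdots a_r^{(i_r)},\quad e_K:=e_{i_1}\cdots e_{i_r},
\]
where $\alpha=(a_1,\ldots,a_r)$ runs over the words on $B$, and $K=\{i_1<\cdots<i_r\}\subseteq\PP$. The product of two basis elements is given by the shuffle product, plus terms indexed by shorter words. The words $(1,\ldots,1)$ span the subalgebra $H_\lambda:=Q_\lambda(\bfk)$.

Let $c_{\pi\pi'}^{\pi''}$ be the structure constants of the monomial symmetric functions. For $\kappa\in\bfk$, let $\sym_\kappa$ be the algebra with basis $m_\pi$, indexed by partitions, and product
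\[
m_\pi m_{\pi'}=\sum_{\pi''}c_{\pi\pi'}^{\pi''}\,\kappa^{\ell(\pi)+\ell(\pi')-\ell(\pi'')}m_{\pi''}.
\]
Thus $\sym_1$ is the algebra of symmetric functions. For a word $\alpha$ of length $r\geq1$, put
\[
m_\pi[\alpha]:=\sum_{(n_K)}\ \prod_{K:\,n_K>0}(x_K^\alpha)^{n_K}e_K .
\]
The sum is over the families of nonnegative integers, indexed by the $r$-subsets $K$ of $\PP$, whose nonzero members form the partition $\pi$. This series is quasi-symmetric, since its terms are permuted by order-preserving relabelings and involve at most $r\ell(\pi)$ indices. As $e_K^2=\lambda^re_K$, the map $m_\pi\mapsto m_\pi[\alpha]$ is an algebra homomorphism $\sym_{\lambda^r}\to Q$.

Order $B$ lexicographically, so that $a<b$ implies $a^n<b^n$ for $n\geq1$. A {\bf Lyndon word} is a nonempty word which is lexicographically smaller than each of its proper nonempty suffixes. It is {\bf elementary} if the exponents occurring in its letters have greatest common divisor $1$. Let $\mathcal E$ be the set of elementary Lyndon words.

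\begin{theorem}\label{thm:sym}
The homomorphisms above induce an isomorphism
\[
H_\lambda\ot\bigotimes_{\alpha\in\mathcal E}\sym_{\lambda^{\ell(\alpha)}}\cong Q .
\]
Tensoring with $\bfk[Y]$ gives the free commutative unitary Rota-Baxter algebra of weight $\lambda$ on $Y$.
\end{theorem}
\begin{proof}
Put $\alpha^{[n]}=(a_1^n,\ldots,a_r^n)$. This word is Lyndon if and only if $\alpha$ is. Every Lyndon word other than $(1)$ has a letter different from $1$, so it is $\alpha^{[n]}$ for a unique pair $(\alpha,n)\in\mathcal E\times\PP$. Consider a basis element of the left hand side, given by a word $(1,\ldots,1)$ and partitions $\pi_\alpha$. Let $c_{(1)}$ be the length of this word, and let $c_{\alpha^{[n]}}$ be the multiplicity of $n$ in $\pi_\alpha$. In this way the basis is indexed by the finitely supported families $(c_L)$ of nonnegative integers, with $L$ running over all Lyndon words.

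The longest words in $m_\pi[\alpha]$ come from the families in which the sets $K$ with $n_K>0$ are pairwise disjoint. They form the shuffle product $\prod_n(\alpha^{[n]})^{c_n}/c_n!$, where $c_n$ is the multiplicity of $n$ in $\pi$. Here and below, the division is performed over $\ZZ$. Likewise, the word $(1,\ldots,1)$ of length $c$ is the $c$-th shuffle power of $(1)$ divided by $c!$. So, modulo shorter words, the basis element indexed by $(c_L)$ is sent to the shuffle product
\[
\prod_L\frac{L^{c_L}}{c_L!}.
\]
By Radford's theorem~\cite[Theorem~6.1]{Re}, this product equals $\beta$ plus an integral combination of lexicographically smaller rearrangements of $\beta$. Here $\beta$ is the concatenation, in nonincreasing order, of $c_L$ copies of each $L$. Every word has exactly one such factorization, and only finitely many rearrangements. So the map is unitriangular, and it is bijective by induction on the length and then on the lexicographic order. The last assertion follows from Theorem~\ref{thm:main}.
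\end{proof}

Let $\Int(\ZZ)$ be the ring of integer-valued polynomials in $t$. The product of $H_1$ is that of the $\binom tn$, so $H_1\cong\bfk\ot_\ZZ\Int(\ZZ)$. Also, $\sym_1$ is the polynomial algebra on the elementary symmetric functions $m_{(1^n)}$. For $Y=\{x\}$, the same proof applied to the words without the letter $1$ shows that the corresponding factors make up $\qsym$. We obtain the following extension of the Ditters-Hazewinkel theorem~\cite{Ha1,Ha2}.

\begin{coro}
Over any commutative ring $\bfk$, the free commutative unitary Rota-Baxter algebra of weight $1$ on $Y$ is the polynomial algebra over $\bfk\ot_\ZZ\Int(\ZZ)$ on $Y$ and the functions $m_{(1^n)}[\alpha]$, where $n\geq1$ and $\alpha\in\mathcal E$. The ring $\wcqsym$ with integer coefficients is a polynomial ring over $\Int(\ZZ)\ot_\ZZ\qsym$.
\end{coro}

\end{document}
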